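\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathptmx,enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Robust Performance Evaluation in Teams of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal writes a symmetric contract for $n$ independent and identical agents, knowing only some of the actions they can take. With two agents and two output levels, every worst-case optimal contract is known to exhibit joint performance evaluation (JPE). This conclusion does not extend. For each $n\ge3$, the best JPE can secure an arbitrarily small fraction of the optimal guarantee. With binary output and any known technology, no JPE is optimal once $n$ is large. Nevertheless, JPE is nearly optimal in large teams. For any compact output set, no contract guarantees more than $nR$, where $R$ is the guarantee of the optimal \textit{random} contract for one agent, and an explicit deterministic JPE falls short of $nR$ by at most a constant independent of $n$. With binary output and known actions that can fail, the optimal guarantee of the whole team is determined up to an error that vanishes as $n$ grows.
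\end{abstract}

\newpage
\tableofcontents
\newpage

\begin{quote}
\textit{``Imagine a principal who contracts with an agent, but who has only limited knowledge of what the agent can and cannot do. She wants to write a contract that is robust to this uncertainty. What should such a contract look like?''}\\ --- \cite{C15}
\end{quote}

\section{Introduction}

A manager who is unsure what her workers can do has a reason to link their pay, even when their tasks are unrelated. If a worker's piece rate rises with the output of his colleagues, the wage bill shrinks in the environments in which everyone produces little. \cite{K24a} identifies this effect. His main theorem states that, with two agents and binary output, a worst-case optimal contract exists and every such contract exhibits \textit{joint performance evaluation} (JPE). For more agents or more output levels, he shows that some JPE improves on every affine contract. The improvement comes from a small perturbation of a piece rate. It identifies neither the optimal guarantee nor the form of an optimal contract.

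How much can the principal gain by linking pay? Is JPE the best way to do it? This paper answers the first question for large teams, and answers the second in the negative. In a large team, linking pay is worth as much per agent as the ability to randomize over contracts, and an explicit JPE captures all of this value except for a bounded total amount. Exact optimality of JPE, however, is special to two agents. The following example shows what changes when a third is added.

\begin{example}\label{ex}
Three agents each succeed, producing one, or fail, producing zero. The manager knows of one action, which succeeds for sure and costs $0.9$. The best individual piece rate guarantees her $(1-\sqrt{0.9})^2\approx0.0026$ per agent. Theorem \ref{small} shows that no JPE guarantees more than three times this amount, which is less than $0.0080$.

Suppose she pays nothing for failure, and pays a successful agent
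\[
0.75,\qquad 1.4,\qquad\text{or}\qquad 0.1
\]
according to whether zero, one, or two of his colleagues succeed. This contract is not a JPE. If everyone succeeds with probability $p$, the expected reward for success is
\[
s(p)=\tfrac{29}{30}-1.95\,(p-\tfrac13)^2 .
\]
Profit per agent is $p(1-s(p))$, which exceeds $0.0094$ for all $p\ge0.05$.

Can unknown actions eliminate every symmetric equilibrium with $p\ge0.05$? To do so, they must keep the marginal cost of success above $s(p)$ on $[0.05,\frac13]$. Because agents can mix, marginal cost is nondecreasing, so it must then stay above the peak value $\frac{29}{30}$ on all of $[\frac13,1]$. Adding up these marginal costs, sure success would cost more than $0.903$. But it is known to cost at most $0.9$. The contract therefore guarantees more than $0.0094$ per agent and beats every JPE. \hfill$\square$
\end{example}

The manager wants rewards to rise quickly at low levels of performance, and she cannot afford for them to keep rising. With one colleague, $s(p)$ is a straight line. With two, it can bend. Once it has reached its peak, letting it fall again does not weaken her guarantee.

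Section \ref{model} sets out the model with binary output and any number of agents. Theorem \ref{main} shows that an optimal contract always exists. If known actions can fail, the optimal guarantee is
\[
nR-\kappa\,\frac{1-R}{L}+o(1),
\]
where $R$ and $L$ are elementary functions of the known actions and $\kappa>0$ is a universal constant. For every known technology, JPE falls short of the optimum in all sufficiently large teams. Theorem \ref{small} shows that, for each $n\ge3$, the ratio of the optimal guarantee to that of the best JPE is unbounded. Section \ref{discuss} discusses the assumptions and what remains open.

Section \ref{general} allows any compact output set, heterogeneous agents, and discriminatory contracts. Theorem \ref{gen} constructs a JPE whose guarantee is within an explicit constant of the best possible, however large the team.

\subsection{Related Literature}

This paper contributes to two lines of work that begin with \cite{C15}. The first concerns independent agents. I use the model of \cite{K24a}, and I use his idea of a ladder of unknown actions, each undercutting the one above it. The published version of that paper, \cite{K24b}, shows in a general setting that optimal contracts must link pay, and obtains JPE in symmetric and binary environments. References here to the two-agent theorem are to Theorem 1 of \cite{K24a}. To my knowledge, earlier work neither determines the optimal guarantee of a large team nor shows that JPE can be strictly suboptimal in this model.

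The second concerns randomization with a single agent. \cite{K23} shows that randomizing raises the principal's guarantee. \cite{PT24} and \cite{KPTTV25} find the optimal random contract and its value, which is the number $R$ above. My upper bound $nR$ uses a finite version of their worst-case technology, and I claim no novelty for that construction. The contribution is that a deterministic contract attains the bound up to a constant. It need not discriminate among identical agents, nor rely on their having the same unknown actions.

Several ingredients of that contract have precedents. \cite{DT22} use a potential function, in the sense of \cite{MS96}, to bound equilibrium output under linear team contracts. Paying each agent his marginal contribution to a common objective goes back to \cite{G73}. Adjusting prices to collect a fixed profit target resembles the profit extraction auctions of \cite{GH03}.

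\section{Model}\label{model}

\subsection{Environment}

There are $n\ge2$ agents and a principal, all risk neutral. The agents share a finite action set $A$. An action $a$ has a cost $c(a)\ge0$ and a success probability $p(a)\in[0,1]$. Success produces one unit of output and failure produces none. Actions are hidden, and outputs are independent given the actions. An action is \textbf{sure} if $p(a)=1$.

\subsection{Contracts}

Contracts are symmetric and respect limited liability. A \textbf{contract} is a list $w=(s_k,f_k)_{k=0}^{n-1}$ of nonnegative wages. When $k$ of his colleagues succeed, an agent receives $s_k$ if he succeeds and $f_k$ if he fails.

\begin{definition}[Performance Evaluations]
A contract is \textbf{monotone} if $s_k$ and $f_k$ are nondecreasing in $k$. It is an \textbf{independent performance evaluation (IPE)} if both are constant in $k$. It is a \textbf{joint performance evaluation (JPE)} if it is monotone and not an IPE.
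\end{definition}

Given the others' success probabilities, let $S_i$ and $F_i$ be agent $i$'s expected wages after success and after failure. He maximizes $\alpha_i\,p(a)-c(a)$, where $\alpha_i:=S_i-F_i$ is his \textbf{piece rate}. If all agents succeed with probability $p$, these expected wages are
\[
s(p):=\sum_k s_kb_k(p),\qquad f(p):=\sum_k f_kb_k(p),\qquad\text{where } b_k(p):=\binom{n-1}{k}p^k(1-p)^{n-1-k},
\]
and profit per agent is
\[
\pi(p):=p-p\,s(p)-(1-p)f(p).
\]

\subsection{Principal's Problem}

The principal knows a nonempty set $A^0\subseteq A$. Let $V(w,A)$ be expected output net of wages in her preferred Nash equilibrium, pure or mixed. The \textbf{guarantee} of a contract is
\[
V(w):=\inf_{A\supseteq A^0}V(w,A),
\]
where $A$ ranges over finite sets. Let $V_n$ be the supremum of $V(w)$ over all contracts, and let $V_n^J$ be the supremum over monotone contracts. A contract is \textbf{worst-case optimal} if its guarantee is $V_n$.

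\section{Analysis}

I maintain the assumption of \cite{K24a}.

\begin{assumption}\label{ass}
Some $a\in A^0$ has $p(a)>c(a)$, and every $a\in A^0$ has $c(a)>0$.
\end{assumption}

\subsection{Main Result}

The result involves two numbers that depend on $A^0$ and one that does not. For $v>0$, let
\[
h_v(p):=1-\frac vp,\qquad H(p,v):=\int_0^p\max\{h_v(z),0\}\,dz .
\]
The piece rate $h_v(p)$ leaves the principal exactly $v$ when expected output is $p$. For $p\ge v$, $H(p,v)=p-v-v\ln(p/v)$. Let $R$ be the smallest $v$ such that $H(p(a),v)\le c(a)$ for every $a\in A^0$. Assumption \ref{ass} gives $0<R<1$. Since $H(p,v)=\max_{0\le\alpha<1}\{\alpha p+v\ln(1-\alpha)\}$,
\[
R=\max_{a\in A^0,\ 0<\alpha<1}\ \frac{\alpha\,p(a)-c(a)}{-\ln(1-\alpha)} .
\]
This is the guarantee of the optimal random contract for one agent \citep{PT24,KPTTV25}.

Call $a\in A^0$ a \textbf{target} if $H(p(a),R)=c(a)$. Let $a^*$ be a target with the largest success probability, and let $L:=\ln(p(a^*)/R)>0$. Because $A^0$ is finite and $\partial H/\partial v=-\ln(p/v)$, for $v<R$ close to $R$,
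\begin{equation}\label{budget}
\max_{a\in A^0}\{H(p(a),v)-c(a)\}=H(p(a^*),v)-c(a^*)=L(R-v)+O\big((R-v)^2\big).
\end{equation}

For the third number, let $\phi$ be the standard normal density. A \textbf{Gaussian mixture} is a function $g_\mu(x):=\int\phi(x-y)\,\mu(dy)$, where $\mu$ is a nonnegative Borel measure on $\mathbb{R}$. A pair $(\xi,g)$ is \textbf{admissible} if $\xi\ge0$, $g$ is a Gaussian mixture, and $g(x)\le x$ for all $x>\xi$. Define
\[
J(\xi,g):=\frac{\xi^2}2+\int_\xi^\infty\Big(x-\max\big\{\xi,\sup_{\xi<z\le x}g(z)\big\}\Big)dx,
\qquad
\kappa:=\inf_{(\xi,g)\text{ admissible}}J(\xi,g).
\]
Lemma \ref{limit} shows that $0<\kappa<\infty$.

\begin{theorem}\label{main}
\begin{enumerate}[(i)]
\item For every $n$, a worst-case optimal contract exists, and $V_n\le nR$.
\item As $n\to\infty$,
\[
V_n\ \ge\ nR-\kappa\,\frac{1-R}{L}+o(1).
\]
If no target is sure, this holds with equality.
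\item The sequence $nR-V^J_n$ is bounded, and
\[
\liminf_{n\to\infty}\,(nR-V_n^J)>\kappa\,\frac{1-R}{L}.
\]
In particular, for all sufficiently large $n$, no JPE is worst-case optimal.
\end{enumerate}
\end{theorem}

The intuition is as follows. Suppose the principal could observe $p$ and offer the piece rate $\max\{h_v(p),0\}$. She would earn $v$ in any equilibrium with $p\ge v$. Eliminating these equilibria requires marginal costs above $h_v$, which is inconsistent with the known actions when $v<R$. In fact she sees only a sample of size $n$, so she cannot reproduce the kink of this schedule at $p=v$. Sampling noise smooths the kink over a window of width about $n^{-1/2}$, where piece rates are also about $n^{-1/2}$. The area lost is of order $1/n$ per agent, and $\kappa$ is the least such area after rescaling. The best approximation to the kink does not come from monotone wages.

The proof has four steps. First, I establish existence (Lemma \ref{exist}). Second, I turn admissible pairs into contracts (Lemma \ref{construct}). Third, I turn sequences of good contracts into admissible pairs (Lemma \ref{converse}). Fourth, I show that pairs arising from monotone contracts can be improved (Lemma \ref{limit}).

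\subsection{Preliminaries: Bounds on Guarantees}

The games induced by general contracts need not be supermodular. The next three lemmas do not require them to be.

\begin{lemma}[Ceiling]\label{ceiling}
Every contract has $V(w)\le nR$.
\end{lemma}
\begin{proof}
This is a special case of Theorem \ref{gen}(i), which is proved in Appendix \ref{pgen}.
\end{proof}

For $p\ge q$, write $\hat s_q(p):=\max_{q\le z\le p}s(z)$ for the running maximum of $s$.

\begin{lemma}[A Guarantee from Symmetric Equilibria]\label{lower}
Suppose $f_k=0$ for all $k$. Suppose also that $q\in[0,1]$ and $a_0\in A^0$ satisfy $q\le p(a_0)$ and $\int_q^{p(a_0)}\hat s_q\ge c(a_0)$. Then $V(w)\ge n\min_{q\le p\le1}\pi(p)$.
\end{lemma}
\begin{proof}
Fix $A\supseteq A^0$. Let $P(\alpha)$ be the convex hull of the success probabilities of the actions that are optimal at piece rate $\alpha$. If $p\in P(s(p))$, there is a symmetric equilibrium with profit $n\pi(p)$. Suppose there is no such $p$ in $[q,1]$. Then the closed sets $\{p:\max P(s(p))\ge p\}$ and $\{p:\min P(s(p))\le p\}$ partition $[q,1]$. The second contains $1$, so the first is empty.

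Let $C$ be the lower convex envelope of the points $(p(a),c(a))$, $a\in A$, and let $C'$ be its left derivative. For each $z\in[q,p(a_0)]$, the maximizers of $s(z)p-C(p)$ form the set $P(s(z))$, which lies strictly below $z$. Hence $z$ is in the domain of $C$ and $C'(z)>s(z)$. Since $C'$ is nondecreasing, $C'>\hat s_q$ on $[q,p(a_0)]$. This interval is nondegenerate because $c(a_0)>0$. So $c(a_0)\ge C(p(a_0))>\int_q^{p(a_0)}\hat s_q$, a contradiction.
\end{proof}

\begin{lemma}[Convex Technologies]\label{convex}
Let $C:[l,1]\to\mathbb{R}_+$ be continuous and convex, with $p(a)\ge l$ and $C(p(a))\le c(a)$ for all $a\in A^0$. For any contract $w$, there is a profile $(p_1,\dots,p_n)\in[l,1]^n$ with profit at least $V(w)$ at which each $p_i$ maximizes $\alpha_ip-C(p)$ over $[l,1]$.
\end{lemma}
\begin{proof}
Take a finite grid in $[l,1]$. For each grid point $p$, add to $A^0$ an action with success probability $p$ and cost $C(p)$. Some equilibrium yields at least $V(w)$. Let $p_i$ be agent $i$'s overall success probability in it. By convexity, his expected cost is at least $C(p_i)$. So $\alpha_ip_i-C(p_i)\ge\alpha_ip-C(p)$ at every grid point $p$. Now let the mesh vanish and pass to a convergent subsequence of profiles. Piece rates and profit are continuous in the profile, so the limit has the stated properties.
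\end{proof}

\subsection{Proof of Main Result}

\subsubsection{Existence}

\begin{lemma}[Existence]\label{exist}
A worst-case optimal contract exists.
\end{lemma}
\begin{proof}
See Appendix \ref{pexist}.
\end{proof}

\subsubsection{From Admissible Pairs to Contracts}

\begin{lemma}[Attaining the Limit]\label{construct}
$\limsup_n\,(nR-V_n)\le\kappa(1-R)/L$.
\end{lemma}
\begin{proof}
See Appendix \ref{pconstruct}.
\end{proof}

The construction uses the change of variables $p=v+\sigma x$, where $\sigma:=\sqrt{R(1-R)/n}$ and $v$ is slightly below $R$. After multiplication by $R/\sigma$, the schedule $h_v$ is approximately $x$, and $s$ is approximately a Gaussian mixture. Admissibility says that $\pi\ge v$ above $q=v+\sigma\xi$. The integral in Lemma \ref{lower} falls short of $H(p(a^*),v)$ by approximately $(1-R)J/n$. By \eqref{budget}, lowering $v$ by $(1-R)J/(nL)$ makes up for this shortfall.

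\subsubsection{From Contracts to Admissible Pairs}

For an admissible pair, define
\[
J_0(\xi,g):=\frac{\xi^2}2+\int_\xi^\infty(x-g(x))\,dx\ \ge\ J(\xi,g).
\]

\begin{lemma}[No Contract Beats the Limit]\label{converse}
Suppose $nR-V(w_n)\to\Delta<\infty$ along a sequence of team sizes $n\to\infty$.
\begin{enumerate}[(a)]
\item If no target is sure, some admissible pair has $J(\xi,g)\le L\Delta/(1-R)$.
\item If every $w_n$ is monotone, some admissible pair $(\xi,g_\mu)$, in which $\mu$ has a nondecreasing density, has $J_0(\xi,g_\mu)\le L\Delta/(1-R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{pconverse}.
\end{proof}

The difficulty is that the principal may select an asymmetric equilibrium. I construct a technology under which an agent can yield more than $v$ only if his expected wages are small. In that case, the difference between his piece rate and a colleague's is too small to support different actions. So any equilibrium that is good for the principal is symmetric, and the technology is designed to have no good symmetric equilibrium.

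\subsubsection{Monotone Contracts Miss the Limit}

\begin{lemma}[The Limit Problem]\label{limit}
The constant $\kappa$ satisfies $0.002<\kappa<1.2$. If $(\xi,g_\mu)$ is admissible and $\mu$ has a nondecreasing density, then $J_0(\xi,g_\mu)>\kappa$.
\end{lemma}
\begin{proof}
See Appendix \ref{plimit}.
\end{proof}

A nondecreasing density that is not zero is bounded away from zero on some interval. Wages there can be perturbed in either direction without violating limited liability. Such perturbations turn out to be rich enough to reduce the loss.

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Lemmas \ref{exist} and \ref{ceiling}. The inequality in (ii) is Lemma \ref{construct}. For equality, apply Lemma \ref{converse}(a) to optimal contracts, along a subsequence on which $nR-V_n$ tends to its limit inferior. In (iii), boundedness follows from Theorem \ref{gen}. If the strict inequality failed, Lemma \ref{converse}(b) would give a pair with a nondecreasing density and $J_0\le\kappa$, contradicting Lemma \ref{limit}. Together with (ii), this gives $V_n>V_n^J$ for all large $n$.
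\end{proof}

\subsection{Small Teams}

Theorem \ref{main} fixes the known actions and lets the team grow. If instead the team is fixed, three agents are enough for JPE to do badly.

\begin{theorem}\label{small}
Let $n\ge3$. Suppose the only known action is sure and costs $c_0=1-\gamma$, where $0<\gamma\le1/8$. Then
\[
V_n^J\le n^2(1-\sqrt{c_0})^2\le n^2\gamma^2
\qquad\text{and}\qquad
V_n\ge\frac{n\gamma^{5/3}}{12}.
\]
Hence no JPE is worst-case optimal when $\gamma<(12n)^{-3}$, and $V_n^J/V_n\to0$ as $\gamma\to0$.
\end{theorem}

\begin{proof}
Let $w$ be monotone with $V(w)>0$. Taking $A=A^0$ shows that $s_{n-1}<1$, so $s_k<1$ for all $k$. Consider any $q\in[0,1)$ with $\int_q^1s<c_0$. Apply Lemma \ref{convex} on $[q,1]$ with $C(p)=\int_q^p(s+\eta)$ and $\eta>0$ small. This function is convex because $s$ is nondecreasing. Let $p_j$ be the largest coordinate of the resulting profile. Monotonicity gives $\alpha_j\le S_j\le s(p_j)$, while $p_j>q$ would require $\alpha_j\ge s(p_j)+\eta$. So every agent chooses $q$, and
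\begin{equation}\label{ladder}
V(w)\le nq(1-s(q)).
\end{equation}
Since $V(w)>0$, we cannot take $q=0$. Thus $\int_0^1s\ge c_0$. By continuity, \eqref{ladder} holds at the largest $q$ with $\int_q^1s=c_0$. The ratio $(1-s(p))/(1-p)^{n-1}$ is a polynomial in $p/(1-p)$ with positive coefficients, so it is nondecreasing. Therefore
\[
\gamma-q=\int_q^1(1-s)\ge\frac{(1-q)(1-s(q))}{n}.
\]
It follows that $V(w)\le n^2q\big(1-\frac{c_0}{1-q}\big)\le n^2(1-\sqrt{c_0})^2$.

For the lower bound, let $u:=\gamma^{1/3}\le1/2$ and $q:=u^3/3$. Pay nothing for failure. With three agents, pay for success
\[
s_0=1-q-u^2,\qquad s_1=1-q+u(1-u),\qquad s_2=1-q-(1-u)^2 .
\]
These wages are nonnegative. With more agents, average them over all pairs of colleagues. In either case $s(p)=1-q-(p-u)^2$, and
\[
\int_q^1\hat s_q=(1-q)^2-\frac{(u-q)^3}{3}\ge1-u^3=c_0 .
\]
Profit per agent is $\pi(p)=p\,(q+(p-u)^2)$. This is at least $qu^2/4$ on $[q,u/2]$ and at least $qu/2$ on $[u/2,1]$. Lemma \ref{lower} gives $V(w)\ge nu^5/12$.
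\end{proof}

\section{Discussion}\label{discuss}

\subsection{The Assumption That Targets Can Fail}

The hypothesis that no target is sure is used only for the equality in Theorem \ref{main}(ii). Its role is to keep agents away from $p=1$. If one agent almost never fails, he can be given a large piece rate through payments that his colleagues almost never receive, and this can support asymmetric equilibria. When a target is sure, I prove only that all limit points of $nR-V_n$ lie in $[0,\kappa(1-R)/L]$. The suboptimality of JPE does not need the hypothesis. I also do not have a closed form for $\kappa$, or for the optimal contract at a given $n\ge3$.

\subsection{The Common Action Set Assumption}

Lemma \ref{lower} uses symmetric equilibria, so the nonmonotone contracts of Theorems \ref{main} and \ref{small} rely on a common action set. I do not know whether JPE is exactly optimal for $n\ge3$ when unknown actions can differ across agents. The leading term $nR$ is unaffected by such differences, as Theorem \ref{gen} shows.

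\subsection{The Equilibrium Selection Assumption}

The nonmonotone contracts also rely on the principal's power to select an equilibrium. The JPE of Theorem \ref{gen} relies on it less. That contract induces a supermodular game with nonnegative spillovers, and its guarantee holds in the greatest equilibrium, which every agent weakly prefers to every other equilibrium. See the end of Appendix \ref{pgen}.

\section{A General Result}\label{general}

Now let each agent's output lie in a compact set $Y$ with $\min Y=0<\bar y=\max Y$. An action is a cost together with a distribution on $Y$, and $p(a)$ denotes its mean. Agent $i$ has his own finite known set $A_i^0$ satisfying Assumption \ref{ass}. Define $R_i$, $a_i^*$, and $L_i$ from $A_i^0$ as before. The guarantee is the infimum over all finite sets $A_i\supseteq A_i^0$, which may differ across agents.

A contract is a profile of bounded Borel functions $w_i:Y^n\to\mathbb{R}_+$, not necessarily symmetric. It is a JPE if every $w_i$ is nondecreasing in $y_{-i}$ and some $w_i$ is not constant in $y_{-i}$. Write
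\[
\bar R:=\frac1n\sum_iR_i,\qquad \ell:=\min_iL_i .
\]

\begin{theorem}\label{gen}
\begin{enumerate}[(i)]
\item Every contract has $V(w)\le n\bar R$.
\item If $n\ge4\bar y^2/(\ell\bar R^2)$, there is a nonaffine JPE of the form $w_i(y)=y_i\,r_i(y_{-i})$ with
\[
V(w)\ \ge\ n\bar R-\frac{2\bar y^2}{\ell\bar R}.
\]
\end{enumerate}
If the known sets coincide, the contract in (ii) is symmetric, and both bounds remain valid when the agents must share one action set.
\end{theorem}
\begin{proof}
See Appendix \ref{pgen}.
\end{proof}

With identical agents, the optimal guarantee per agent is thus $R-O(1/n)$. Theorem \ref{main} shows that this rate cannot be improved by symmetric contracts. In the running example of \cite{K24a}, a sure action costs $1/4$. The guarantee per agent is then $1/4$ under the best IPE and $1/3$ under the best two-agent contract. Theorem \ref{gen} shows that it converges to $R\approx0.382$.

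The contract works like a bonus pool. The principal sets a profit target $D$ slightly below $n\bar R$. She raises the piece rates $1-e^{-L_it}$ together, by raising $t$, until what she retains falls to roughly $D$. Two adjustments make this idea precise. Each agent is paid his marginal contribution to a common objective, so that the game has a potential. And the principal retains somewhat more than $D$ when output is only a little above $D$, which covers the risk that output falls below it.

The two-agent theorem can now be located exactly.

\begin{corollary}
Fix $n\ge2$ and $Y$, and consider symmetric contracts and a common action set. The statement ``for every $A^0$ satisfying Assumption \ref{ass}, every worst-case optimal contract is a JPE'' is true if and only if $n=2$ and $|Y|=2$.
\end{corollary}
\begin{proof}
The ``if'' direction is Theorem 1 of \cite{K24a}. For the converse, let the only known action produce some $y'\in Y\setminus\{0\}$ for sure, and rescale so that $y'=1$. The guarantee of any contract is at most that of its restriction to $\{0,1\}^n$ in the binary model. Conversely, a binary contract can be extended by treating every output other than $y'$ as a failure. The extension retains its guarantee, because each action then gives the same incentives as a binary action with weakly lower mean. So the extension of an optimal binary contract is optimal.

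If $n\ge3$, Theorem \ref{small} now gives a cost for which no JPE is optimal. If $n=2$ and $|Y|\ge3$, choose $y'<\bar y$. The extension treats a colleague's outputs $0$ and $\bar y$ alike, so it is not a JPE.
\end{proof}

For $n=2$ this is a mild failure. It shows that some optimal contract is not a JPE, and leaves open whether another one is.

\section{Final Remarks}

Colleagues' outputs tell the principal which piece rate suits the environment she faces. In a large team, this information is worth as much per agent as randomization. Part (i) of Theorem \ref{gen} is proved with action sets that do not depend on the contract, so in the worst case she could do no better even if she learned the action sets before contracting.

The case for joint performance evaluation therefore depends on team size. With two agents and binary output, it is exactly optimal. In a large team it is not, but an explicit version loses only a bounded amount in total. In a small team with little known surplus, insisting that pay rise with colleagues' performance can cost the principal almost all of her guarantee.

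\appendix
\section{Proofs}

Throughout, $B$ is a positive constant that may change from line to line and does not depend on $n$, $p$, or $x$. I use Hoeffding's lemma: if $X$ takes values in $[0,1]$, then $\E e^{t(X-\E X)}\le e^{t^2/8}$ for all real $t$ \citep{H63}. I also use the de Moivre--Laplace local limit theorem: a binomial probability is asymptotic to the normal density with the same mean and variance, uniformly for $p$ in a compact subset of $(0,1)$ and for values within a bounded number of standard deviations of the mean.

For $\eps>0$, let
\[
D_\eps(x):=(x-\eps)e^{-\eps x+\eps^2/2}.
\]
The function $x-D_\eps(x)$ is the Gaussian mixture with the nonnegative density $y(1-e^{-\eps y})$.

\subsection{Proof of Lemma \ref{exist}}\label{pexist}

The argument works for any finite output set $Y$, so I give it in that form. Let $U$ be uniform on $Y$, and let $M:=n\bar y+1+\max_{a\in A^0}c(a)$. For each known action with distribution $F$ and cost $c$, add an action with distribution $(1-\eta)F+\eta U$ and cost $c-\eta M$. Choose $\eta\in(0,1)$ small enough that these costs are nonnegative.

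If a known action is a best response, comparing it with its perturbation shows that its expected wage is at least $M$. The agent's equilibrium utility, and hence his expected wage, then exceeds $n\bar y$, so profit is negative. If $V(w)\ge0$, there is therefore an equilibrium with nonnegative profit in which only perturbed actions are used. Every output profile has probability at least $(\eta/|Y|)^n$ in it. So every wage is at most $n\bar y(|Y|/\eta)^n$.

For fixed $A$, the equilibrium correspondence has a closed graph, so $V(\cdot,A)$ is upper semicontinuous. So is the infimum $V$. The set $\{w:V(w)\ge0\}$ contains the zero contract and is compact, and $V$ attains its maximum on it. \qed

\subsection{Proof of Lemma \ref{construct}}\label{pconstruct}

\subsubsection*{Regularizing an admissible pair}

Fix $\gamma>0$. I claim there are numbers $0<\eps<\xi$ and a finite, compactly supported measure $\mu$ such that $g(x):=x-D_\eps(x)+g_\mu(x)$ satisfies $g(x)<x$ on $[\xi,\infty)$ and
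\begin{equation}\label{Jstar}
J^*:=\frac{\xi^2}{2}+\int_\xi^\infty\Big(x-\max_{\xi\le z\le x}g(z)\Big)dx<\kappa+\gamma .
\end{equation}

Start with an admissible pair $(\xi_0,g_{\mu_0})$ with $J<\kappa+\gamma$. Let $\mu_1(dy):=e^{-\eps y}\mu_0(dy)$ and $g_1:=x-D_\eps+g_{\mu_1}$. Completing the square gives
\[
x-g_1(x)=e^{-\eps x+\eps^2/2}\big(x-\eps-g_{\mu_0}(x-\eps)\big).
\]
So $\eps+g_{\mu_0}(x-\eps)\le g_1(x)\le x$ for $x>\xi_0+\eps$. The pair $(\xi_0+\eps,g_1)$ is admissible, and its value of $J$ exceeds the original one by at most $\eps\xi_0+\eps^2/2$. Fix $\eps$ small enough that this value is below $\kappa+\gamma$.

Next, for $T>1$, replace $\mu_1$ by $1-1/T$ times its restriction to $[-T,T]$, and call the resulting function $g_2$. Put $\xi:=\xi_0+\eps+1/T$. Then
\[
D_\eps(x)/T\le x-g_2(x)\le D_\eps(x)\qquad\text{for }x\ge\xi,
\]
and $g_2\uparrow g_1$ as $T\to\infty$. By dominated convergence, we can fix $T$ with $J(\xi,g_2)<\kappa+\gamma$.

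Finally, choose $0<\omega<\xi-g_2(\xi)$ and add to $g_2$ the function $\omega\,\phi(x+T')/\phi(\xi+T')$, which corresponds to an atom at $-T'$. On $[\xi,\infty)$ this function is at most $\omega e^{-T'(x-\xi)}$. For large $T'$, the sum $g$ therefore remains strictly below $x$. Also $g\ge g_2$ and $g(\xi)=g_2(\xi)+\omega$. As $\omega\uparrow\xi-g_2(\xi)$, dominated convergence gives $\limsup J^*\le J(\xi,g_2)$. This proves the claim.

\subsubsection*{The contract}

Fix $\Delta>(1-R)J^*/L$, and put
\[
v:=R-\frac\Delta n,\qquad \sigma:=\sqrt{\frac{R(1-R)}n},\qquad \lambda:=\frac{\eps}{n\sigma},\qquad q:=v+\sigma\xi .
\]
Let $Z_k:=\big[\frac{k-nv}{n\sigma},\frac{k+1-nv}{n\sigma}\big)$. Set $f_k=0$ and
\[
s_k:=\Big(1-\frac{nv}{k+1}\Big)\big(1-e^{-\lambda(k+1-nv)}\big)+(1-R)\,\mu(Z_k).
\]
The two factors in the first term have the same sign, so $s_k\ge0$.

Let $p=v+\sigma x\in[v,1]$, and let $N$ be binomial with parameters $(n,p)$. Using $p\,b_k(p)=\frac{k+1}{n}\Pr(N=k+1)$, we obtain
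\[
E_n(x):=\frac R\sigma\big(h_v(p)-s(p)\big)=\frac Rp\cdot\frac{M(\tilde p-v)+\rho}{\sigma}-G_n(x),
\]
where
\begin{align*}
M&:=\E e^{-\lambda(N-nv)}, & \tilde p&:=\frac{pe^{-\lambda}}{1-p+pe^{-\lambda}},\\
\rho&:=v(e^{\lambda nv}-1)(1-p)^n, & G_n(x)&:=n\sigma\sum_k\mu(Z_k)\,b_k(p).
\end{align*}
For large $n$, the following bounds hold for all $p\in[v,1]$:
\[
e^{-\eps x}\le M\le Be^{-\eps x},\qquad x-B\le\frac{\tilde p-v}{\sigma}\le x,\qquad 0\le\rho\le e^{-n/B},\qquad 0\le G_n(x)\le Be^{-x^2/B}.
\]
The first uses Jensen's inequality and Hoeffding's lemma. The second uses $p-\lambda/4\le\tilde p\le p$. The third uses $\lambda nv=O(\sqrt n)$. For the fourth, write $m=n-1$ and note that $\mu(Z_k)>0$ implies $k/m=v+O(\sigma)$. For such $k$, Pinsker's inequality and Stirling's formula give
\[
b_k(p)\le b_k(k/m)\,e^{-2m(p-k/m)^2}\le Bn^{-1/2}e^{-x^2/B}.
\]

Locally uniformly in $x$, Taylor expansion gives $M\to e^{-\eps x+\eps^2/2}$ and $(\tilde p-v)/\sigma\to x-\eps$. The local limit theorem gives $G_n\to g_\mu$. Hence $E_n(x)\to x-g(x)$ locally uniformly.

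The limit is strictly positive on $[\xi,\infty)$, and the bounds show that $E_n(x)>0$ for all $x$ beyond a fixed constant. So for large $n$, $s\le h_v$ on $[q,1]$. That is, $\pi\ge v$ on $[q,1]$. Moreover,
\[
0\le\frac R\sigma\big(h_v(p)-\hat s_q(p)\big)\le E_n(x)\le Bxe^{-\eps x}+e^{-n/B}
\]
on this interval. The last term has a vanishing integral, since $x=O(\sqrt n)$. Dominated convergence and $\sigma^2/R=(1-R)/n$ now yield
\[
\int_v^qh_v+\int_q^{p(a^*)}(h_v-\hat s_q)=\frac{(1-R)J^*+o(1)}{n}.
\]
By \eqref{budget},
\[
\int_q^{p(a^*)}\hat s_q=c(a^*)+\frac{L\Delta-(1-R)J^*+o(1)}{n},
\]
which exceeds $c(a^*)$ for large $n$. Lemma \ref{lower} gives $V_n\ge nv=nR-\Delta$. Let $\Delta\downarrow(1-R)J^*/L$ and $\gamma\downarrow0$. \qed

\subsection{Proof of Lemma \ref{converse}}\label{pconverse}

Take $n$ large, and define $v$ by $nv=V(w_n)-1/n$. Then $0<v<R$ and $n(R-v)\to\Delta$. Put
\[
h:=h_v,\qquad \delta:=n^{-3/8},\qquad \theta:=n^{-1/4},\qquad p^+:=v+\delta .
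\]
Let $q$ be the largest $p\in[v,p^+]$ with $\pi(p)\le v$. It exists because $\pi(v)\le v$. On $(q,p^+]$ we have $\pi>v$. Hence $s<h$ and $\hat s_q\le h$ there.

\subsubsection*{A technology}

Let $\zeta:=\frac14\min_{a\in A^0}c(a)$. Fix $u\in(R,1)$ above the success probability of every known action that is not sure. In case (a), fix $\zeta'>0$ such that $H(1,R)+4\zeta'<c(a)$ for every sure known action. In case (b), put $\zeta':=0$. Define $C(p):=\int_q^p\psi$ on $[0,1]$, where
\[
\psi(p):=\begin{cases}
-\zeta p^{-3/4}, & 0<p<q,\\
(1-\theta)\hat s_q(p)+\theta h(p), & q<p\le p^+,\\
h(p)+\zeta'(1-p)^{-3/4}\,\mathbf 1\{p>u\}, & p^+<p<1.
\end{cases}
\]
The function $C$ is continuous, convex, and nonnegative. Since $h'\ge v$, the function $\psi(p)-\theta vp$ is nondecreasing on $(q,1)$.

I claim that $C(p(a))>c(a)$ for some known action $a$. Suppose not. Lemma \ref{convex} gives a profile with profit above $nv$, so some agent $i$ has
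\begin{equation}\label{good}
p_i-p_iS_i-(1-p_i)F_i=p_i(1-\alpha_i)-F_i>v .
\end{equation}
If $p_i>p^+$, optimality gives $\alpha_i\ge h(p_i)$, contradicting \eqref{good}. Thus $v<p_i\le p^+$, and \eqref{good} implies $S_i+F_i\le B\delta$. Also $p_i\ge q$, since otherwise $F_i\ge-\alpha_i\ge\zeta$.

Fix $j\ne i$, and let $K$ be the number of successes among the other $n-2$ agents. Since $S_i=(1-p_j)\E s_K+p_j\E s_{K+1}$, and likewise for $F_i$,
\begin{equation}\label{smallpay}
(1-p_j)\,\E[s_K+f_K]+p_j\,\E[s_{K+1}+f_{K+1}]\le B\delta .
\end{equation}

First, $p_j\ge q$. Indeed, $p_j\neq0$ because $C$ has slope $-\infty$ at zero. If $0<p_j<q$, optimality and \eqref{smallpay} give
\[
\zeta p_j^{-3/4}=-\alpha_j\le F_j\le B\delta/p_j .
\]
Then $p_j^{1/4}\le B\delta$, so $F_j\ge\delta^{-3}/B=n^{9/8}/B$. Agent $j$'s expected wage exceeds $n$ and profit is negative, a contradiction. In case (a), the same argument shows that $p_j\le u$. There $p_j\ne1$, and $u<p_j<1$ would give $\zeta'(1-p_j)^{-3/4}\le S_j\le B\delta/(1-p_j)$ and hence $S_j\ge n^{9/8}/B$.

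Second, $p_j=p_i$. By symmetry of the contract,
\[
\alpha_j-\alpha_i=(p_j-p_i)\big(\E[s_K-s_{K+1}]+\E[f_{K+1}-f_K]\big).
\]
Both $p_i$ and $p_j$ lie in $[q,1]$. If they differ, optimality requires the sum in parentheses to be at least $\theta v$. By \eqref{smallpay}, its second term is at most $B\delta/q$. Its first term is at most $B\delta/(1-u)$ in case (a), and at most zero in case (b). Since $\delta/\theta\to0$, this is impossible.

So all agents choose the same $p\in[q,p^+]$, and $\pi(p)>v$. This excludes $p=q$. But for $p\in(q,p^+]$, the piece rate satisfies $s(p)-f(p)\le s(p)<\psi(p)$, so $p$ is not optimal. This proves the claim.

For the action $a$ in the claim, $p(a)>p^+$, because $C\le4\zeta$ on $[0,q]$ and $C\le\delta$ on $[q,p^+]$. In case (a), $a$ is not sure, because $C(1)\le H(1,v)+4\zeta'$ and $v\to R$. So the $\zeta'$ term does not contribute to $C(p(a))$. The claim and \eqref{budget} therefore give
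\begin{equation}\label{area}
\int_v^qh+(1-\theta)\int_q^{p^+}(h-\hat s_q)<H(p(a),v)-c(a)\le\frac{L\Delta+o(1)}{n}.
\end{equation}

\subsubsection*{Passing to the limit}

Let $\sigma:=\sqrt{R(1-R)/n}$, and define
\[
\xi_n:=\frac{q-v}\sigma,\qquad X_n:=\frac\delta\sigma,\qquad h_n(x):=\frac R\sigma h(v+\sigma x),\qquad g_n(x):=\frac R\sigma s(v+\sigma x).
\]
Then $X_n\to\infty$, $h_n(x)\ge Rx$, and $h_n(x)\to x$ locally uniformly. Inequality \eqref{area} becomes
\begin{equation}\label{scaled}
\int_0^{\xi_n}h_n+\int_{\xi_n}^{X_n}\Big(h_n(x)-\max_{\xi_n\le z\le x}g_n(z)\Big)dx\le\frac{L\Delta}{1-R}+o(1),
\end{equation}
with nonnegative integrands. So $\xi_n$ is bounded, and we may assume $\xi_n\to\xi$.

Write $m=n-1$ and $y_k:=(k-mv)/(m\sigma)$. Let $\nu_n$ put mass $(R/\sigma)s_kb_k(v)$ on each $y_k$. With $p=v+\sigma x$, we have the identity
\[
g_n(x)=e^{e_n(x)}\int e^{t_n(x)y}\,\nu_n(dy),
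\]
where
\[
t_n(x):=m\sigma\ln\frac{p(1-v)}{v(1-p)}\to x,\qquad e_n(x):=m\Big[v\ln\frac pv+(1-v)\ln\frac{1-p}{1-v}\Big]\to-\frac{x^2}2
\]
locally uniformly. Since $g_n\le h_n$ on $(\xi_n,X_n]$, the integrals $\int e^{ty}\nu_n(dy)$ are eventually bounded, uniformly for $t$ in any compact subset of $(\xi,\infty)$. Along a subsequence, $\nu_n$ converges vaguely to some $\nu$. The bounds at slightly smaller and slightly larger $t$ give uniform integrability. So, locally uniformly on $(\xi,\infty)$,
\[
g_n(x)\to g(x):=e^{-x^2/2}\int e^{xy}\,\nu(dy)=g_\mu(x),\qquad\text{where }\mu(dy):=\frac{\nu(dy)}{\phi(y)}.
\]
The pair $(\xi,g)$ is admissible. For any $\gamma>0$, we have $g_n\le\xi+\gamma+o(1)$ on $[\xi_n,\xi+\gamma]$. Hence, for $x>\xi$,
\[
\limsup_n\max_{\xi_n\le z\le x}g_n(z)\le\max\Big\{\xi,\sup_{\xi<z\le x}g(z)\Big\}.
\]
Fatou's lemma applied to \eqref{scaled} proves (a).

In case (b), $g_n$ is nondecreasing and equals its running maximum, so Fatou's lemma bounds $J_0(\xi,g)$. The points $y_k$ are $1/(m\sigma)$ apart, and $b_k(v)\sim\phi(y_k)/(m\sigma)$ uniformly for bounded $y_k$. So $\mu$ is the vague limit of the measures with density $(R/\sigma)s_k$ on $[y_k,y_{k+1})$. On any bounded interval, these densities are eventually nondecreasing. They are locally bounded because their integrals are. By Helly's selection theorem, $\mu$ has a nondecreasing density. \qed

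\subsection{Proof of Lemma \ref{limit}}\label{plimit}

\subsubsection*{Bounds on $\kappa$}

The pair $(1,x-D_1)$ is admissible and has $J_0=\frac12+e^{-1/2}<1.2$.

For the lower bound, take any admissible pair. If $\xi\ge0.1$, then $J\ge0.005$. Suppose $\xi<0.1$. The function $e^{x^2/2}g(x)$ is a Laplace transform, so it is log-convex by H\"older's inequality. Since $g(0.1)\le0.1$ and $g(0.5)\le0.5$, for $0\le t\le1/2$,
\[
g(0.1+0.4t)\le0.1\cdot5^t\,e^{0.08\,t(1-t)}<0.23 .
\]
Thus $g<0.23$ on $(\xi,0.3]$, and $J\ge\int_{0.23}^{0.3}(x-0.23)\,dx=0.00245$.

\subsubsection*{Improving a monotone pair}

Let $\mu$ have a nondecreasing density, and write $g=g_\mu$. We may assume $J_0(\xi,g)<\infty$. Then $\mu\ne0$, so its density is bounded away from zero on some bounded open interval $I$. The function $g$ is nondecreasing and finite for large $x$. It is therefore finite and real-analytic on all of $\mathbb{R}$. Being nonnegative, it cannot equal $x$ on a half-line. Hence
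\[
d:=\int_\xi^\infty(x-g(x))\,dx>0 .
\]

Let $\mathcal X$ be the space of continuous functions $F$ on $[\xi,\infty)$ with $e^xF(x)\to0$, normed by $\sup_x e^x|F(x)|$. The convolutions $u*\phi$, with $u$ continuous and compactly supported in $I$, are dense in $\mathcal X$. If they were not, the Hahn--Banach and Riesz theorems would give a nonzero finite signed measure $\Lambda$ on $[\xi,\infty)$ such that
\[
\int e^{xy}\,e^{x-x^2/2}\,\Lambda(dx)=0\qquad\text{for all }y\in I .
\]
The left side is an entire function of $y$, so it vanishes identically. In particular, the Fourier transform of $e^{x-x^2/2}\Lambda(dx)$ vanishes, forcing $\Lambda=0$.

Take $\gamma\in(0,1)$ and $T\ge\max\{2,\xi\}$. Let $\chi:[\xi,\infty)\to[0,1]$ be continuous, compactly supported, and equal to one on $[\xi,T]$. By density, choose $u$ with
\[
\big|u*\phi-\chi\cdot(D_1-\gamma e^{-x})\big|\le\gamma e^{-x}\qquad\text{on }[\xi,\infty).
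\]
Then $\beta:=x-D_1+u*\phi$ satisfies
\[
0\le(1-\chi)(D_1-\gamma e^{-x})\le x-\beta(x)\le(1-\chi)D_1+2\gamma e^{-x}.
\]
For large $T$ and small $\gamma$, we get $\int_\xi^\infty(x-\beta)<d$. For small $t>0$, the function $(1-t)g+t\beta$ is a Gaussian mixture, because $u$ is bounded and the density of $\mu$ is bounded away from zero on $I$. It is admissible with the same $\xi$, and so
\[
\kappa\le J_0\big(\xi,(1-t)g+t\beta\big)<J_0(\xi,g). \tag*{\qed}
\]

\subsection{Proof of Theorem \ref{gen}}\label{pgen}

Rescale so that $\bar y=1$.

\subsubsection*{The upper bound}

This step adapts the technology of \cite{PT24} to finite action sets. Fix $\theta\in(0,1)$, and choose $\bar k$ with $\theta^{\bar k}\le\min_iR_i$. For each $a\in A_i^0$ and each $k=0,\dots,\bar k$, give agent $i$ an action that draws from the distribution of $a$ with probability $\theta^k$ and otherwise produces zero. Its mean is $e=\theta^kp(a)$. Let its cost be $H(e,R_i)$.

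Fix any contract and any strategies of the other agents. If a known action is a best response, so is its copy with $k=0$, since $H(p(a),R_i)\le c(a)$. Consider, then, an added action that is a best response, with mean $e$ and expected wage $W$. If $e\le R_i/\theta$, then $e-W\le R_i/\theta$. Otherwise $k<\bar k$, and the action with index $k+1$ pays at least $\theta W$ by limited liability. Optimality gives
\[
(1-\theta)W\ge H(e,R_i)-H(\theta e,R_i)\ge(1-\theta)\,e\Big(1-\frac{R_i}{\theta e}\Big),
\]
so again $e-W\le R_i/\theta$. Sum over agents and let $\theta\uparrow1$. If the known sets coincide, so do the constructed sets.

\subsubsection*{The contract}

Put
\[
\Delta:=\frac2{\ell\bar R},\qquad D:=n\bar R-\Delta,\qquad \tau:=\sqrt{n/2},\qquad d(t):=D+\tau e^{-D\ell t/\tau}.
\]
The hypothesis on $n$ gives $D\ge n\bar R/2\ge\Delta$, and hence $\Delta\ge n/(D\ell)$. For $z\in\{0,1\}^n$, define
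\begin{align}
\Phi(z)&:=\max_{t\ge0}\Big\{\sum_iz_i\,\frac{1-e^{-L_it}}{L_i}-\int_0^td(t')\,dt'\Big\},\label{Phi}\\
r_i(z_{-i})&:=L_i\big[\Phi(1,z_{-i})-\Phi(0,z_{-i})\big].\notag
\end{align}
Extend $\Phi$ and $r_i$ multilinearly to the unit cube. That is, evaluate them at $y$ by taking expectations over independent Bernoulli variables with means $y_j$. The contract is $w_i(y):=y_i\,r_i(y_{-i})$. It is symmetric if the known sets coincide.

The function $\Phi$ is nonnegative and nondecreasing, so $r_i\ge0$. It is also supermodular on $\{0,1\}^n$. To see this, let $t\ge t'$ be maximizers at $z$ and $z'$, relabeling if necessary. Using $t$ at $z\vee z'$ and $t'$ at $z\wedge z'$ gives $\Phi(z\vee z')+\Phi(z\wedge z')\ge\Phi(z)+\Phi(z')$. Hence $r_i$ is nondecreasing.

By independence and multilinearity, if mean outputs are $p=(p_1,\dots,p_n)$, agent $i$'s expected wage is $p_ir_i(p_{-i})$. So expected profit is the same as if outputs were independent Bernoulli variables $z_i$ with means $p_i$. Write $N:=\sum_iz_i$.

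\subsubsection*{Profit is at least $D$ whenever $\E N\ge D+\tau$}

Let $t$ attain the maximum in \eqref{Phi} at $z$. If $z_i=1$, using the same $t$ at $(0,z_{-i})$ shows that $r_i(z_{-i})\le1-e^{-L_it}$. So realized profit is at least $\sum_iz_ie^{-L_it}$.

If $t=0$, this sum is $N$. If $t>0$, it equals $d(t)$ by the first-order condition. In that case $Ne^{-\ell t}\ge D$, so $D\ell t\le D\ln(N/D)\le N-D$. With $X:=(N-D)/\tau$, realized profit is in both cases at least
\[
D+\tau\min\{X,e^{-X}\}\ \ge\ D+\tau\big(e^{-X}-e^{-2X}\big).
\]
The inequality holds because $e^{-x}(1-e^{-x})\le x$ for all real $x$. Jensen's inequality gives $\E e^{-X}\ge e^{-\E X}$, and Hoeffding's lemma gives $\E e^{-2X}\le e^{-2\E X+1}$. So expected profit is at least $D$ when $\E X\ge1$.

\subsubsection*{Some equilibrium has $\E N\ge D+\tau$}

Fix any finite sets $A_i\supseteq A_i^0$, and let
\[
\Psi(a):=\Phi\big(p(a_1),\dots,p(a_n)\big)-\sum_i\frac{c(a_i)}{L_i}.
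\]
A deviation by agent $i$ changes his payoff by $L_i$ times the change in $\Psi$. So a maximizer of $\Psi$ is a pure Nash equilibrium. Let $p$ be its vector of means.

The target actions satisfy $p(a_i^*)(1-e^{-L_i})-c(a_i^*)=R_iL_i$. Taking $t=1$ in \eqref{Phi}, and using $\int_0^\infty(d-D)=n/(2D\ell)$, we obtain
\begin{equation}\label{pot}
\Phi(p)\ \ge\ \Psi(a_1^*,\dots,a_n^*)\ \ge\ n\bar R-D-\frac{n}{2D\ell}\ \ge\ \frac{n}{2D\ell}.
\end{equation}
On the other hand, write $\alpha=1-e^{-\ell t}$. Then $(1-e^{-L_it})/L_i\le\alpha/\ell$ and $\ell t\ge\alpha+\alpha^2/2$. Therefore
\begin{equation}\label{quad}
\Phi(z)\le\frac1\ell\max_{\alpha\ge0}\Big\{(N-D)\alpha-\frac{D\alpha^2}2\Big\}=\frac{\max\{N-D,0\}^2}{2D\ell}.
\end{equation}
If $\E N<D+\tau$, it follows that
\[
\Phi(p)\le\frac{\operatorname{Var}N+\tau^2}{2D\ell}\le\frac{3n}{8D\ell},
\]
contradicting \eqref{pot}. So $\E N\ge D+\tau$ in this equilibrium, and $V(w)\ge D$.

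\subsubsection*{The contract is a nonaffine JPE}

Since $\ell\bar R\le\frac1n\sum_iR_i\ln(1/R_i)\le1/e$, we have $D\ge\Delta>1$. By \eqref{quad}, $r_i(0,\dots,0)=0$.

By \eqref{pot}, $\Phi(1,\dots,1)>0$. If $\Phi$ vanishes at the profile in which only agent $i$ fails, then $r_i(1,\dots,1)>0$. Otherwise the maximizer $t$ at that profile is positive, and $r_i(1,\dots,1)\ge1-e^{-L_it}>0$. So $r_i$ is nondecreasing and nonconstant, and $w$ is a nonaffine JPE. \qed

\medskip
Finally, order each agent's actions by their means. The payoff $p(a_i)r_i(p_{-i})-c(a_i)$ has increasing differences and is nondecreasing in $p_{-i}$. Such a game has a greatest equilibrium, which all agents weakly prefer to every other equilibrium \citep{MR90}. Its means are at least those of the maximizer of $\Psi$. So it too has $\E N\ge D+\tau$ and yields at least $D$.

\end{document}
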